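\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hu}{\widehat u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QED}{\mbox{}\hfill$\Box$}
\numberwithin{equation}{section}

\begin{document}

\title{Energy bounds and eventual regularity for the three-dimensional
Navier-Stokes equations in an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
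\maketitle

\begin{abstract}
We study the unforced incompressible Navier-Stokes equations in the
cylinder $\R\times\T^2$, for uniformly locally square integrable initial
data, with no smallness or decay assumption. We show that the local energy
of every suitable weak solution is bounded uniformly in space and time,
and that the solution is smooth after a time of the order of the power
$8/3$ of the initial Reynolds number. It then approaches a shear flow
exponentially fast, and converges uniformly, at the optimal rate, to the
solution of the heat equation with the same data. We also prove an
interior version, in a finite cylinder with arbitrary conditions at both
ends. Results of this kind were known in two dimensions, where they rest
on the maximum principle for the vorticity. Our proof applies the local
energy inequality to the difference between the solution and a shear flow
that is steered by a feedback term.
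\end{abstract}

\section{Introduction}\label{sec1}

A viscous fluid that is left to itself is expected to calm down. When the
kinetic energy is finite this was proved by Leray \cite{Le}, even in three
dimensions: the total dissipation is finite, and his weak solutions are
smooth after a time that can be estimated from the initial energy. Much
less is known if only the energy {\em density} is bounded. The system then
holds an infinite reserve of energy, which may be carried from far away
into a given region, and Leray's argument has no starting point. The same
difficulty arises in a large bounded domain if one asks for estimates that
do not deteriorate with its size.

Gallay and Slijep\v{c}evi\'c \cite{GS1} took up this question in the
two-dimensional cylinder $\R\times\T$, where $\T=\R/\Z$, after earlier work
by Afendikov and Mielke \cite{AM}. They showed that a solution with bounded
data grows at most like $t^{1/6}$, and is locally close to a constant for
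most times. Later they proved the following statement, which is the closest
predecessor of the present paper.

\begin{theorem}\label{thm1} {\bf \cite{GS2}}
Let $u$ be the Navier-Stokes flow in $\R\times\T$ issued from a bounded,
uniformly continuous velocity with bounded vorticity. Then $u$ is bounded
uniformly in space and time, its vorticity tends uniformly to zero, and the
difference between $u$ and its average over $\T$ is $O(e^{-\lambda t})$ for
every $\lambda<2\pi^2$.
\end{theorem}

In \cite{GS2} the duration of the transient regime is bounded by the sixth
power of a Reynolds number, which involves both the initial velocity and
the initial vorticity. The rate $t^{-1/2}$ for the decay of the vorticity
is given in \cite{Ga}. All these results, as well as the bound
$\|u(t)\|_{L^\infty}=O(t)$ in the whole plane \cite{Ze2,Ga}, use the maximum
principle for the vorticity in an essential way.

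That tool is lost in three dimensions, and the corresponding questions are
described in \cite{Ga} as equally important but out of reach. Weak solutions
with uniformly locally finite energy in $\R^3$ were introduced by
Lemari\'e-Rieusset \cite{LR}; see \cite{KT} for global existence when the
oscillation of the data decays at infinity. Eventual regularity was obtained
in \cite{BT,BKO} under assumptions which force the averages of $|u_0|^2$
over large balls to tend to zero. Zelik \cite{Ze1} constructed bounded-energy
weak solutions from non-decaying data in a pipe with no-slip walls. In that
case the walls damp all modes, and the Stokes operator has a spectral gap.

Here we treat the three-dimensional counterpart of Theorem~\ref{thm1}, in
which there is neither decay at infinity nor a spectral gap. We consider
\begin{equation}\label{NS}
  \partial_t u+(u\cdot\nabla)u \,=\, \Delta u-\nabla p~,\qquad \div u\,=\,0~,
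\end{equation}
in the cylinder $\O=\R\times\T^2$. We write $x=(x_1,x_\perp)$ and
$u=(u_1,u_\perp)$, and we set
\[
  \av{f}(x_1)=\int_{\T^2}f(x_1,x_\perp)\dd x_\perp~,\qquad
  \widehat f=f-\av{f}~,\qquad
  \|f\|_\ul=\sup_{a\in\R}\|f\|_{L^2(Q_a)}~,
\]
where $Q_a=(a,a+1)\times\T^2$. By a {\em suitable solution} we mean a weak
solution that satisfies the local energy inequality and is not driven by a
pressure gradient at infinity, see Definition~\ref{def}. Such solutions
exist for all divergence-free data with $\|u_0\|_\ul<\infty$
(Proposition~\ref{p:exist}). The flux $\av{u_1}$ is a constant, which a
Galilean transformation removes without increasing $\|u_0\|_\ul$. We thus
assume throughout that
\begin{equation}\label{noflux}
  \av{u_1}\,=\,0~.
\end{equation}
The letter $C$ stands for absolute constants, and $C_k$ for constants that
depend only on the integer $k\ge0$. Our main result is the following.

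\begin{theorem}\label{thm2}
There is an absolute constant $c_*>0$ with the following property. Let
$U\ge1$ and $T_*=c_*U^{8/3}$. Let $u$ be any suitable solution of \eqref{NS}
in $\O$ which satisfies \eqref{noflux} and $\|u_0\|_\ul\le U$. Then:\\[1mm]
1) For all $t\ge0$ and all $a\in\R$,
\begin{equation}\label{main1}
  \|u(t)\|_\ul\,\le\,CU^2~,\qquad
  \int_0^\infty\!\!\int_a^{a+U^2}\av{|\nabla\hu|^2}\dd x_1\dd s\,\le\,CU^4~.
\end{equation}
2) The solution is smooth in $\O\times[T_*,\infty)$, and for $t\ge T_*$ and
$k\ge0$,
\begin{equation}\label{main2}
  \|\nabla^{k+1}u(t)\|_{L^\infty}\,\le\,C_k~,\qquad
  \|\nabla^k\hu(t)\|_{L^\infty}\,\le\,C_k\,e^{-t/8}~.
\end{equation}
Moreover $\|\nabla^k\hu(t)\|_{L^\infty}=O(e^{-\lambda t})$ as $t\to\infty$,
for every $\lambda<4\pi^2$.\\[1mm]
3) For $t\ge T_*$ and $k\ge0$,
\begin{equation}\label{main3}
  \bigl\|\nabla^k\bigl(u(t)-e^{t\Delta}u_0\bigr)\bigr\|_{L^\infty}
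  \,\le\,\frac{C_k}{t^{k/2}}\Bigl(\frac{U^2}{\sqrt t}+\frac{U^4}{t}\Bigr)~.
\end{equation}
\end{theorem}

Some comments are in order. With the viscosity and the period scaled to one,
$U$ is the initial Reynolds number. The theorem says that singularities, if
there are any, disappear everywhere after a time that depends on $U$ only.
It applies to the periodic boxes $(\R/\Lambda\Z)\times\T^2$, and gives there
local energy bounds and a regularization time that are independent of the
length $\Lambda$. Estimates of this type were the stated motivation of
\cite{GS1}. It also covers the doubly periodic mixing layer, where $u_0$
tends to different constant vectors as $x_1\to\pm\infty$.

By \eqref{main3}, the long-time behavior is determined by the data through a
linear formula. In particular, two suitable solutions with the same data
differ by $O(t^{-1/2})$, whatever nonuniqueness may have occurred before
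$T_*$. Every solution approaches the family of constant states uniformly on
compact sets, with no exceptional set of times, and
$\|\nabla^ku(t)\|_{L^\infty}\le C_kUt^{-k/2}$ for $t\ge\max(T_*,U^3)$. The
exponent $4\pi^2$ and the term $U^2/\sqrt t$ are optimal, see
Proposition~\ref{p:example}. Two-dimensional flows are a particular case,
for which the bound on $T_*$ and the exponential rate improve on
\cite{GS2}.

The mechanism behind Theorem~\ref{thm2} is local. This is shown by our
second result, a regularity criterion in which smallness is replaced by the
distance to the ends of the cylinder. For a positive integer $\Lambda$ we
set $\O_\Lambda=(-\Lambda,\Lambda)\times\T^2$.

\begin{theorem}\label{thm3}
Let $2\le N\le M$, and let $(u,p)$ be a suitable weak solution of \eqref{NS}
in $\O_\Lambda\times(0,T)$, in the local sense of \cite{CKN,Lin}, which
satisfies \eqref{noflux}. Assume that
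\[
  \|u\|_{L^\infty(I,L^2(Q_a))}\le N~,\qquad
  \|\nabla u\|_{L^2(Q_a\times I)}+\|p\|_{L^{3/2}(Q_a\times I)}\le M~,
\]
whenever $Q_a\subset\O_\Lambda$ and $I\subset(0,T)$ is an interval of length
at most one. Then, in the region
\[
  |x_1|\,\le\,\Lambda-CN\log M~,\qquad CN^2\log M\,\le\,t\,<\,T~,
\]
all space derivatives of $u$ are continuous, with $|\nabla^{k+1}u|\le C_k$
and $|\nabla^k\hu|\le C_k/M$ for all $k\ge0$.
\end{theorem}

We say nothing about regularity or uniqueness before $T_*$, and our method
does not extend to domains with two unbounded directions. We do not know
whether the exponent $2$ in \eqref{main1} and the exponent $8/3$ are
optimal. The shear flow with initial profile $U\,\mathrm{sign}(x_1)$ shows
that $8/3$ cannot be replaced by a number smaller than $2$. It also shows
that the waiting time in Theorem~\ref{thm3} is optimal up to the logarithm.

Let us describe the proof. The mean flow $m=\av{u_\perp}$ is not damped at
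an exponential rate, and it can feed the fluctuation $\hu$ through its shear
$\partial_1m$, on which we have no pointwise bound. We therefore compare $u$
with an auxiliary shear flow $(0,h(x_1,t))$, defined by
\begin{equation}\label{nudge}
  \partial_th\,=\,\partial_1^2h+\gamma(t)\,(m-h)~,\qquad h(\cdot,0)=0~.
\end{equation}
The feedback term damps the mean part of $w=u-(0,h)$ at the rate $\gamma$,
and viscosity damps the rest of $w$. The only source in the energy balance
for $w$ is proportional to $\partial_1h$, not to $\partial_1m$. If $\gamma$
is small, $h$ varies slowly in space and this source is absorbed by the
dissipation. The same is true of the energy flux, provided the energy is
measured with a weight of width at least $CU^2$. So $w$ decays. As it does,
we may increase $\gamma$, and once $w$ is small the $\epsilon$-regularity
theory applies.

The ingredients have various origins. Comparing the flux with the
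dissipation is the central idea of \cite{GS1}, and goes back to the
Saint-Venant estimates of \cite{LS}. Weights whose width is adapted to the
size of the solution were used by Zelik \cite{Ze1,Ze2}. Subtracting a
well-chosen shear flow is the background method, see \cite{DC}, and the
feedback term in \eqref{nudge} is borrowed from the nudging schemes of data
assimilation \cite{AOT}. The new point is to let the solution itself generate
the background flow, which creates the missing spectral gap.

Section~\ref{sec2} contains the definitions and some linear estimates. The
energy balance for $w$ is derived in Section~\ref{sec3}. The three
assertions of Theorem~\ref{thm2} are proved in Sections~\ref{sec4} to
\ref{sec6}, and Theorem~\ref{thm3} in Section~\ref{sec7}. Two auxiliary
proofs are deferred to the Appendix.

\section{The Navier-Stokes equations in $\O=\R\times\T^2$}\label{sec2}

Functions of $x_1$ alone are identified with functions on $\O$. We shall
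often use the Poincar\'e and Sobolev inequalities
\begin{equation}\label{PS}
  \av{|\widehat f|^2}\,\le\,\frac1{4\pi^2}\av{|\nabla\widehat f|^2}~,\qquad
  \|\widehat f\|_{L^6(Q_a)}\,\le\,C\|\nabla\widehat f\|_{L^2(Q_a)}~.
\end{equation}
To define the pressure, let
\[
  \KK(x)=\sum_{k\in\Z^2\setminus\{0\}}\frac{e^{-2\pi|k||x_1|}}{4\pi|k|}\,
  e^{2\pi ik\cdot x_\perp}~,\qquad
  \PP(F)=\sum_{j,\ell=1}^3\partial_j\partial_\ell(\KK*F_{j\ell})~,
\]
where $F$ is a matrix-valued function. Then $-\Delta(\KK*f)=\widehat f$, and
$\PP(F)=0$ if $F$ depends on $x_1$ only. The following estimate is proved in
the Appendix.

\begin{lemma}\label{l:pressure}
For all $a\in\R$,
\[
  \|\PP(F)\|_{L^{3/2}(Q_a)}\,\le\,C\sum_{n\in\Z}e^{-3|n|}
  \|F\|_{L^{3/2}(Q_{a+n})}~.
\]
\end{lemma}

Up to a function of time, the only solution of
$-\Delta p=\div\div(u\otimes u)$ which is uniformly locally integrable is
\begin{equation}\label{pdef}
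  p\,=\,-\av{u_1^2}+\PP(u\otimes u)~.
\end{equation}
For two-dimensional flows this is the pressure used in \cite{AM,GS1}.

\begin{definition}\label{def}
Let $\div u_0=0$ and $\|u_0\|_\ul<\infty$. A {\em suitable solution} with
data $u_0$ is a weakly continuous map $u:[0,\infty)\to L^2_\loc(\O)^3$ with
$u(0)=u_0$ such that:\\[1mm]
i) for every $T>0$,
$\ \sup_{t\le T}\|u(t)\|_\ul+\sup_a\|\nabla u\|_{L^2(Q_a\times(0,T))}
<\infty$;\\[1mm]
ii) equations \eqref{NS}, \eqref{pdef} hold in the sense of
distributions;\\[1mm]
iii) for every nonnegative $\varphi\in C_c^\infty(\O\times[0,\infty))$,
\begin{equation}\label{LEI}
  \iint|\nabla u|^2\varphi\,\le\,\int\frac{|u_0|^2}2\varphi(\cdot,0)
  +\iint\frac{|u|^2}2(\partial_t\varphi+\Delta\varphi)
  +\iint\Bigl(\frac{|u|^2}2+p\Bigr)u\cdot\nabla\varphi~.
\end{equation}
\end{definition}

\begin{proposition}\label{p:exist}
For every such $u_0$ there exists a suitable solution.
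\end{proposition}

The proof, also given in the Appendix, relies on the a priori bounds of
Section~\ref{sec4}, which do not depend on it.

Incompressibility gives $\partial_1\av{u_1}=0$. Averaging the first
component of \eqref{NS} and using \eqref{pdef}, we also find
$\partial_t\av{u_1}=0$. Under the normalization \eqref{noflux} we have
$u=(0,m)+\hu$, where the mean flow $m=\av{u_\perp}$ satisfies
\begin{equation}\label{meq}
  \partial_tm-\partial_1^2m\,=\,-\partial_1\sigma~,\qquad
  \sigma=\av{\hu_1\hu_\perp}~,\qquad |\sigma|\le\tfrac12\av{|\hu|^2}~.
\end{equation}
By the trace inequality, $\av{|\hu|^2}\le C\|\nabla\hu\|_{L^2(Q_a)}^2$ on
$(a,a+1)$. Hence
$\|\sigma\|_{L^2(a,a+1)}\le C\|u\|_\ul\|\nabla\hu\|_{L^2(Q_a)}$, and
\begin{equation}\label{mreg}
  m\in L^2_\loc([0,\infty),H^1_\loc(\R))~,\qquad
  \partial_tm\in L^2_\loc([0,\infty),H^{-1}_\loc(\R))~.
\end{equation}

Finally, let $S(t)=e^{t\partial_1^2}$ be the heat semigroup on $\R$, and
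$G_t$ its kernel. It is a contraction for the translation invariant norm
$\|\cdot\|_\ul$. For $q\in\{1,2\}$ and $R\ge1$ we set
$\|g\|_{q,R}=\sup_a\|g\|_{L^q(a,a+R)}$. Then
\begin{equation}\label{heat}
  \|\partial_1^kS(t)g\|_{L^\infty}\,\le\,C_k\,t^{-k/2}
  \bigl(t^{-1/(2q)}+R^{-1/q}\bigr)\|g\|_{q,R}~,\qquad t>0~.
\end{equation}
To see this, split $\R$ into intervals of length $\sqrt t$. On each of them
the $L^q$ norm of $g$ is at most $(1+\sqrt t/R)^{1/q}\|g\|_{q,R}$, and it
remains to apply H\"older's inequality and to sum.

\section{The energy balance relative to a shear flow}\label{sec3}

Let $u$ be a suitable solution satisfying \eqref{noflux}, and let
$\gamma:[0,\infty)\to[0,\infty)$ be continuous. The solution of
\eqref{nudge} is given by either of the formulas
\begin{align}
  h(t)\,&=\,\int_0^t\gamma(s)\,e^{-\int_s^t\gamma}\,S(t-s)m(s)\dd s~,
  \label{h1}\\
  h(t)\,&=\,\int_0^t\gamma(s)\,S(t-s)(m-h)(s)\dd s~.\label{h2}
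\end{align}
The scalar weight in \eqref{h1} has integral at most one, so that
\begin{equation}\label{hul}
  \|h(t)\|_\ul\,\le\,\sup_{0\le s\le t}\|u(s)\|_\ul~.
\end{equation}
By \eqref{heat} with $q=2$ and $R=1$, the singularity of
$\partial_1S(t-s)$ in \eqref{h1} is of order $(t-s)^{-3/4}$, which is
integrable. Thus $h$ and $\partial_1h$ are continuous functions of $t\ge0$
with values in $L^\infty(\R)$. In view of \eqref{nudge}, $h$ also has the
regularity \eqref{mreg}.

We set $w=u-(0,h)$, so that $\widehat w=\hu$ and $\av{w}=(0,m-h)$. The
energy density, the dissipation and the flux associated with $w$ are
\[
  e=\tfrac12\av{|w|^2}~,\qquad d=\av{|\nabla w|^2}~,\qquad
  J=\bigl\langle\bigl(\tfrac12|w|^2+p\bigr)u_1\bigr\rangle~.
\]

\begin{lemma}\label{l:balance}
The inequality
\begin{equation}\label{balance}
  \partial_te+\partial_1J+d+\gamma|m-h|^2\,\le\,
  \partial_1^2e-\sigma\cdot\partial_1h
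\end{equation}
holds against nonnegative test functions on $\R\times[0,\infty)$, with
initial value $\frac12\av{|u_0|^2}$.
\end{lemma}

\begin{proof}
Let $L=\partial_t-\partial_1^2$ and $J_u=\av{(\frac12|u|^2+p)u_1}$. Taking
$\varphi$ independent of $x_\perp$ in \eqref{LEI}, we get
\[
  L\bigl(\tfrac12\av{|u|^2}\bigr)\,\le\,-\partial_1J_u-\av{|\nabla u|^2}~.
\]
The regularity \eqref{mreg} of $m$ and $h$ justifies the product rule. So
\eqref{meq} and \eqref{nudge} give
\begin{align*}
  L(m\cdot h)\,&=\,-\partial_1(h\cdot\sigma)+\sigma\cdot\partial_1h
  +\gamma\,m\cdot(m-h)-2\,\partial_1m\cdot\partial_1h~,\\
  L\bigl(\tfrac12|h|^2\bigr)\,&=\,\gamma\,h\cdot(m-h)-|\partial_1h|^2~,
\end{align*}
and both $m\cdot h$ and $|h|^2$ vanish at $t=0$. We now combine these three
relations, using
\[
  e=\tfrac12\av{|u|^2}-m\cdot h+\tfrac12|h|^2~,\qquad
  d=\av{|\nabla u|^2}-2\,\partial_1m\cdot\partial_1h+|\partial_1h|^2~,
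\]
and $J=J_u-h\cdot\sigma$, which follows from \eqref{noflux}.
\end{proof}

Given $R\ge1$ and $a\in\R$, we introduce the weight
$\rho_a(x_1)=1/\cosh((x_1-a)/R)$. It satisfies
\begin{equation}\label{rho}
  |\rho_a'|\le\frac{\rho_a}R~,\qquad|\rho_a''|\le\frac{\rho_a}{R^2}~,\qquad
  \sum_{n\in\Z}\,\sup_{[n,n+1]}\rho_a\,\le\,\pi R+2\,\le\,6R~.
\end{equation}
The next lemma takes the place of the flux estimate of \cite{GS1}, which
required a bound on the vorticity.

\begin{lemma}\label{l:flux}
There is an absolute constant $c_0>0$ such that, at almost every time at
which $\|u\|_\ul\le N$ and $\|h\|_\ul\le N$,
\[
  \int_\R\rho_a|J|\dd x_1\,\le\,c_0N\int_\O\rho_a|\nabla\hu|^2\dd x~.
\]
\end{lemma}

\begin{proof}
Since $u_1=\hu_1$, functions of $x_1$ can be subtracted from
$\frac12|w|^2+p$ without changing $J$. Therefore
\[
  J=\bigl\langle(g+\PP(F))\,\hu_1\bigr\rangle~,\qquad
  g=\tfrac12\bigl(|w|^2-|\av{w}|^2\bigr)~,\qquad
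  F=u\otimes u-\av{u}\otimes\av{u}~.
\]
We have $|g|\le(|w|+|\av{w}|)|\hu|$ and $|F|\le(|u|+|\av{u}|)|\hu|$. Let
$\delta_n=\|\nabla\hu\|_{L^2(Q_n)}$ for $n\in\Z$. By H\"older's inequality
and \eqref{PS},
\[
  \|g\|_{L^{3/2}(Q_n)}+\|F\|_{L^{3/2}(Q_n)}\,\le\,CN\|\hu\|_{L^6(Q_n)}
  \,\le\,CN\delta_n~,\qquad\|\hu\|_{L^3(Q_n)}\,\le\,C\delta_n~.
\]
Lemma~\ref{l:pressure} then yields
$\int_n^{n+1}|J|\dd x_1\le CN\delta_n\sum_je^{-3|n-j|}\delta_j$. As $R\ge1$,
we have $\rho_a(y)\le e^{|y-z|}\rho_a(z)$ for all $y,z\in\R$. Hence
\[
  \int_\R\rho_a|J|\dd x_1\,\le\,CN\sum_{n,j}e^{-2|n-j|}
  \bigl(\rho_a(n)^{1/2}\delta_n\bigr)\bigl(\rho_a(j)^{1/2}\delta_j\bigr)
  \,\le\,CN\sum_n\rho_a(n)\delta_n^2~,
\]
and the last sum is bounded by $C\int_\O\rho_a|\nabla\hu|^2\dd x$.
\end{proof}

We can now estimate the weighted quantities
\[
  E_a(t)=\int_\O\rho_a|w(t)|^2\dd x~,\qquad
  D_a(t)=\int_\O\rho_a|\nabla w(t)|^2\dd x~.
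\]

\begin{proposition}\label{p:weighted}
Let $R\ge1$ and $\mu\ge0$. Assume that, for all $t\in[0,T]$, one has
$\|u(t)\|_\ul\le N$, $\|\partial_1h(t)\|_{L^\infty}\le\kappa$, and
\begin{equation}\label{cond}
  \frac{2c_0N}R+\frac{\kappa+2\gamma(t)}{4\pi^2}\,\le\,2-\mu~.
\end{equation}
Let $\beta$ be a continuous function with $\beta\le2\gamma-R^{-2}$, and set
$B(t)=\int_0^t\beta(s)\dd s$. Then, for all $a\in\R$ and all $t\in[0,T]$,
\begin{equation}\label{weighted}
  e^{B(t)}E_a(t)+\mu\int_0^te^{B(s)}D_a(s)\dd s\,\le\,6R\,\|u_0\|_\ul^2~.
\end{equation}
\end{proposition}

\begin{proof}
On $[0,T]$ all terms in \eqref{balance} satisfy uniformly local bounds, so
we may integrate that inequality against $2\rho_a$. We use \eqref{rho},
\eqref{hul}, Lemma~\ref{l:flux}, and the bound
$2|\sigma|\le\av{|\nabla\hu|^2}/(4\pi^2)$. Since
$\av{|\nabla\hu|^2}\le d$, we obtain
\[
  E_a'+2D_a+2\gamma\int_\R\rho_a|m-h|^2\dd x_1\,\le\,\frac{E_a}{R^2}
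  +\Bigl(\frac{2c_0N}R+\frac\kappa{4\pi^2}\Bigr)D_a~,
\]
in the sense of distributions. By \eqref{PS} we also have
$E_a\le\int_\R\rho_a|m-h|^2\dd x_1+D_a/(4\pi^2)$. Thus \eqref{cond} implies
\begin{equation}\label{ode}
  E_a'+(2\gamma-R^{-2})E_a+\mu D_a\,\le\,0~.
\end{equation}
Test functions need not vanish at $t=0$, and $E_a(0)\le6R\|u_0\|_\ul^2$ by
\eqref{rho}. Multiplying \eqref{ode} by $e^B$ and integrating, we get
\eqref{weighted} for almost every $t$. It holds for every $t$ because $w$ is
weakly continuous, so that $E_a$ is lower semicontinuous.
\end{proof}

\section{Uniform energy bounds}\label{sec4}

In this section and the next two, $u$ and $U$ are as in Theorem~\ref{thm2}.
We have to choose $\gamma$ as large as possible while keeping $\partial_1h$
small. Given $R\ge1$ and $0<\epsilon\le1/2$, we take
\begin{equation}\label{gammadef}
  \tau=\Bigl(\frac{U^2R}{\epsilon^2}\Bigr)^{2/3}~,\qquad
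  \gamma(t)=\frac2{\max(\tau-t,2)}~,\qquad
  \phi(t)=\exp\Bigl(-\frac12\int_0^t\gamma(s)\dd s\Bigr)~.
\end{equation}
Then $\tau>2$ and $2/\tau\le\gamma\le1$. Explicitly,
\[
  \phi(t)=1-\frac t\tau\quad\hbox{for }t\le\tau-2~,\qquad
  \phi(t)=\frac2\tau\,e^{-(t-\tau+2)/2}\quad\hbox{for }t\ge\tau-2~.
\]
It follows that $\gamma\phi\le2/\tau$ and $\int_0^\infty\gamma\phi\dd s=2$.
Treating separately the regions $t-s\le\tau$ and $t-s>\tau$, we deduce that
\begin{equation}\label{conv}
  \int_0^t\frac{\gamma(s)\phi(s)}{(t-s)^\alpha}\dd s\,\le\,
  \Bigl(\frac2{1-\alpha}+2\Bigr)\tau^{-\alpha}~,\qquad t>0~,\quad
  0\le\alpha<1~.
\end{equation}

\begin{lemma}\label{l:key}
There are absolute constants $\epsilon_0\in(0,1/2]$ and $c_1>0$ with the
following property. Assume that $\|u(t)\|_\ul\le N$ on $[0,T]$, that
$0<\epsilon\le\epsilon_0$, and that $R\ge\max(4c_0N,U/\epsilon)$. If
$\gamma$ is given by \eqref{gammadef}, then for all $t\in[0,T]$ and
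$a\in\R$,
\begin{gather}
  \frac{E_a(t)}{\phi(t)^2}+\int_0^t\frac{D_a(s)}{\phi(s)^2}\dd s\,\le\,6U^2R~,
  \label{key1}\\
  \|h(t)\|_{L^\infty}\,\le\,c_1U\sqrt R~,\qquad
  \|\partial_1h(t)\|_{L^\infty}\,\le\,c_1\epsilon~.\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
The assumption $R\ge U/\epsilon$ means that $\tau\le R^2$. In particular
$\gamma\ge R^{-2}$. Let $[0,T']$ be the largest subinterval of $[0,T]$ on
which $\|\partial_1h\|_{L^\infty}\le1$. On that interval \eqref{cond} holds
with $\kappa=\mu=1$, because $\frac12+\frac3{4\pi^2}<1$. So
Proposition~\ref{p:weighted} with $\beta=\gamma$ gives \eqref{key1} for
$t\le T'$.

Since $\rho_a\ge1/\cosh(1)$ on $(a,a+R)$, this implies
$\|(m-h)(s)\|_{2,R}\le CU\sqrt R\,\phi(s)$ for $s\le T'$. We insert this
bound in \eqref{h2} and use \eqref{heat}, \eqref{conv}. For $k\in\{0,1\}$
and $t\le T'$, we find
\begin{align*}
  \|\partial_1^kh(t)\|_{L^\infty}\,&\le\,CU\sqrt R\int_0^t
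  \frac{\gamma(s)\phi(s)}{(t-s)^{k/2}}\Bigl(\frac1{(t-s)^{1/4}}
  +\frac1{\sqrt R}\Bigr)\dd s\\
  &\le\,CU\sqrt R\;\tau^{-k/2}\bigl(\tau^{-1/4}+R^{-1/2}\bigr)
  \,\le\,c_1U\sqrt R\;\tau^{-k/2-1/4}~,
\end{align*}
where we used $\tau\le R^2$ again. As $\tau\ge1$ and
$U\sqrt R\,\tau^{-3/4}=\epsilon$, this is \eqref{key2} on $[0,T']$. We now
choose $\epsilon_0$ so that $c_1\epsilon_0\le1/2$. Because
$\|\partial_1h(t)\|_{L^\infty}$ is continuous in $t$, we conclude that
$T'=T$.
\end{proof}

\begin{proposition}\label{p:bound}
There is an absolute constant $c_2$ such that $\|u(t)\|_\ul\le c_2U^2$ for
all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $T>0$. The number $N=\sup_{t\le T}\|u(t)\|_\ul$ is finite by
Definition~\ref{def}. We apply Lemma~\ref{l:key} with $\epsilon=\epsilon_0$
and $R=\max(4c_0N,U/\epsilon_0)$. For $t\le T$ it gives
$\|u(t)\|_\ul\le\|w(t)\|_\ul+\|h(t)\|_{L^\infty}\le CU\sqrt R$. Hence
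\[
  N^2\,\le\,CU^2\max(4c_0N,U/\epsilon_0)~.
\]
As $U\ge1$, it follows that $N\le c_2U^2$, with $c_2$ independent of $T$.
\end{proof}

We may thus apply Lemma~\ref{l:key} on the whole half-line, with any
$\epsilon\le\epsilon_0$ and
\begin{equation}\label{Rdef}
  R\,=\,\max(4c_0c_2,1/\epsilon)\,U^2~.
\end{equation}
Then $\tau$ is equal to $U^{8/3}$ times a constant that depends only on
$\epsilon$. Since $\phi\le1$, estimate \eqref{key1} with
$\epsilon=\epsilon_0$ gives the second inequality in \eqref{main1}. This
proves the first assertion of Theorem~\ref{thm2}.

\begin{corollary}\label{c:small}
Let $0<\epsilon\le\epsilon_0$, and let $R,\tau,\gamma$ be given by
\eqref{Rdef}, \eqref{gammadef}. Then for all $t\ge\tau$ and $a\in\R$,
\[
  \|\partial_1h(t)\|_{L^\infty}\le c_1\epsilon~,\qquad
  \|w(t)\|_\ul^2+\int_t^\infty\!\!\int_{Q_a}|\nabla w|^2\dd x\dd s
  \,\le\,C\epsilon^2e^{-(t-\tau)}~,
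\]
where $C$ does not depend on $\epsilon$.
\end{corollary}

\begin{proof}
As $\phi$ is decreasing, \eqref{key1} bounds the left-hand side of the
second inequality by $CU^2R\,\phi(t)^2$. For $t\ge\tau$ we have
$\phi(t)^2\le4\tau^{-2}e^{-(t-\tau)}$, and
$U^2R\,\tau^{-2}=\epsilon^2\tau^{-1/2}\le\epsilon^2$.
\end{proof}

\section{Eventual regularity}\label{sec5}

We use the $\epsilon$-regularity theorem of Caffarelli, Kohn and Nirenberg
\cite{CKN,Lin}, in the form given in \cite[Lemma~2.2]{ESS}. Let $B_r$ denote
the ball of radius $r$ centered at the origin of $\R^3$. There is an
absolute constant $\epsilon_*>0$ such that, if $(v,q)$ is a suitable weak
solution in $B_1\times(-1,0)$ with $\iint(|v|^3+|q|^{3/2})<\epsilon_*$, then
for every $k\ge0$ the derivative $\nabla^kv$ is H\"older continuous, and
bounded by $C_k$, in the closure of $B_{1/2}\times(-1/4,0)$. Our velocity
field is not small, but it is locally close to a constant, and this is
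enough.

\begin{lemma}\label{l:ckn}
There is an absolute constant $\epsilon_1>0$ with the following property.
Let $(u,p)$ be a suitable weak solution in
$\Omega=(b-1,b+1)\times\T^2\times(t_0-1,t_0)$, and assume that
\[
  \int_\Omega\bigl(|u-c|^3+|p|^{3/2}\bigr)\dd x\dd t\,\le\,\epsilon_1
\]
for some constant vector $c\in\{0\}\times\R^2$. Then each $\nabla^k(u-c)$ is
continuous, and bounded by $C_k$, for $|x_1-b|\le1/4$ and
$t_0-1/4\le t\le t_0$.
\end{lemma}

\begin{proof}
Regard $u,p$ as periodic functions on a slab in $\R^3$. For any point $y$
with $y_1=b$, the pair
\[
  v(x,t)=u(y+x+tc,t_0+t)-c~,\qquad q(x,t)=p(y+x+tc,t_0+t)~,
\]
is a suitable weak solution in $B_1\times(-1,0)$. Since $c_1=0$, periodicity
gives $\iint(|v|^3+|q|^{3/2})\le4\epsilon_1$. It suffices to take
$\epsilon_1<\epsilon_*/4$ and to let $y$ vary.
\end{proof}

\noindent{\it Proof of \eqref{main2}.} We work in the setting of
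Corollary~\ref{c:small}. Fix $b\in\R$ and $t_0\ge\tau+1$, and let
$I=(t_0-1,t_0)$ and $c=(0,h(b,t_0))$. For $t\in I$ we have
\begin{equation}\label{hosc}
  h(t_0)-h(t)\,=\,\bigl(S(t_0-t)-1\bigr)h(t)
  +\int_t^{t_0}\gamma(s)S(t_0-s)(m-h)(s)\dd s~.
\end{equation}
In $L^\infty$, the first term is bounded by
$C\|\partial_1h(t)\|_{L^\infty}\le C\epsilon$. The second one is bounded by
$C\sup_I\|w\|_\ul\le C\epsilon$, in view of \eqref{heat}. Thus
$|(0,h(x_1,t))-c|\le C\epsilon(1+|x_1-b|)$ for $t\in I$. Moreover,
Corollary~\ref{c:small} and the inequality
$\|w\|_{L^3(Q_a)}^2\le C\|w\|_{L^2(Q_a)}\|w\|_{H^1(Q_a)}$ give
$\|w\|_{L^3(Q_a\times I)}\le C\epsilon$ for all $a$. Altogether,
\begin{equation}\label{L3}
  \|u-c\|_{L^3(Q_{b+n}\times I)}\,\le\,C\epsilon(1+|n|)~,\qquad n\in\Z~.
\end{equation}
Since $\div u=0$, we have $\PP(c\otimes u)=\PP(u\otimes c)=0$. As $c_1=0$,
formula \eqref{pdef} is therefore unchanged if $u$ is replaced by $u-c$. By
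Lemma~\ref{l:pressure} and \eqref{L3}, the norm of $p$ in
$L^{3/2}((Q_{b-1}\cup Q_b)\times I)$ is at most $C\epsilon^2$.

We now fix $\epsilon$, once and for all, so small that Lemma~\ref{l:ckn}
applies. As $b$ and $t_0$ are arbitrary, we get
\begin{equation}\label{Ck}
  \|\nabla^{k+1}u(t)\|_{L^\infty}\,\le\,C_k~,\qquad t\ge\tau+1~,\quad k\ge0~.
\end{equation}
The velocity itself is then bounded, by Proposition~\ref{p:bound}. Since
$\PP$ commutes with derivatives, all space derivatives of $p$ are bounded
too. Differentiating \eqref{NS} and \eqref{pdef} repeatedly in time, we see
that $u$ is smooth for $t>\tau+1$.

Because $\av{\hu}=0$, estimate \eqref{Ck} bounds $\hu$ together with all its
space derivatives. Given $k\ge0$ and $\theta\in(0,1)$, the
Gagliardo-Nirenberg inequality on $Q_a$, with sufficiently many derivatives,
then implies
\begin{equation}\label{GN}
  \|\nabla^k\hu(t)\|_{L^\infty(Q_a)}\,\le\,C_{k,\theta}\,
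  \|\hu(t)\|_{L^2(Q_a)}^\theta~.
\end{equation}
Taking $\theta=1/2$ and using Corollary~\ref{c:small}, we obtain
\begin{equation}\label{expdecay}
  \|\nabla^k\hu(t)\|_{L^\infty}\,\le\,C_k\,e^{-t/8}~,\qquad t\ge2(\tau+1)~.
\end{equation}
Finally we choose $c_*$ so that $T_*=c_*U^{8/3}\ge4(\tau+1)$ for all
$U\ge1$. This proves \eqref{main2}. \QED

\section{Convergence to the heat flow}\label{sec6}

\noindent{\it Proof of \eqref{main3}.} By \eqref{meq},
\begin{equation}\label{duhamel}
  m(t)-S(t)m(0)\,=\,-\int_0^t\partial_1S(t-s)\sigma(s)\dd s~.
\end{equation}
Let $\Sigma(x_1)=\int_0^\infty|\sigma(x_1,s)|\dd s$. From \eqref{meq},
\eqref{PS} and \eqref{main1} we get $\|\Sigma\|_{1,U^2}\le CU^4$. For
$0\le s\le t/2$ the heat kernel satisfies
$|\partial_1^{k+1}G_{t-s}|\le C_kt^{-(k+1)/2}G_{2t}$. Hence, by \eqref{heat}
with $q=1$,
\[
  \Bigl|\int_0^{t/2}\partial_1^{k+1}S(t-s)\sigma(s)\dd s\Bigr|
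  \,\le\,\frac{C_k}{t^{(k+1)/2}}\,S(2t)\Sigma
  \,\le\,\frac{C_k}{t^{(k+1)/2}}\Bigl(\frac{U^4}{\sqrt t}+U^2\Bigr)~.
\]
Assume now that $t\ge T_*$. For $s\ge t/2$, estimate \eqref{expdecay} gives
$\|\partial_1^{k+1}\sigma(s)\|_{L^\infty}\le C_ke^{-s/4}$. So the integral
over $[t/2,t]$ contributes at most $C_ke^{-t/8}$. Finally,
\[
  u(t)-e^{t\Delta}u_0\,=\,\bigl(0,m(t)-S(t)m(0)\bigr)+\hu(t)-e^{t\Delta}\hu_0~,
\]
and $\|\nabla^ke^{t\Delta}\hu_0\|_{L^\infty}\le C_kUe^{-4\pi^2t}$ for
$t\ge1$. All exponentially small terms are bounded by
$C_kU^2t^{-(k+1)/2}$, and \eqref{main3} follows. \QED

\medskip\noindent{\it End of the proof of Theorem~\ref{thm2}.} It remains to
improve the exponential rate. Fix $\lambda\in(0,4\pi^2)$. Choose $\kappa>0$
small and $R$ large, so that \eqref{cond} holds with
$\gamma\equiv\lambda$, $N=c_2U^2$ and $\mu=0$. By \eqref{main3} there is
$t_1\ge T_*$ such that $\|\partial_1m(t)\|_{L^\infty}\le\kappa$ for
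$t\ge t_1$. The smooth function $u(t_1+\cdot)$ is a suitable solution. For
it, \eqref{h1} gives $\|\partial_1h\|_{L^\infty}\le\kappa$ at all times.
Proposition~\ref{p:weighted} then shows that
$\|\hu(t)\|_\ul^2=O(e^{-(2\lambda-R^{-2})t})$. Here $\lambda$ is arbitrarily
close to $4\pi^2$ and $R$ is arbitrarily large, so we conclude using
\eqref{GN} with $\theta$ close to one. \QED

\medskip
The two rates are attained by a family of exact solutions.

\begin{proposition}\label{p:example}
For every $U\ge1$ there is a smooth suitable solution, satisfying
\eqref{noflux} and $\|u_0\|_\ul\le U$, such that
\[
  \|\hu(t)\|_{L^\infty}\ge Ue^{-4\pi^2t}\quad\hbox{for all }t\ge0~,\qquad
  \liminf_{t\to\infty}\sqrt t\,\|u(t)-e^{t\Delta}u_0\|_{L^\infty}
  \,\ge\,\frac{U^2}{16\pi^{5/2}}~.
\]
\end{proposition}

\begin{proof}
Let $V(x_3,t)=Ue^{-4\pi^2t}\cos(2\pi x_3)$, and let $\Theta(x_1,x_3,t)$ be
the bounded solution of
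\[
  \partial_t\Theta+V\partial_1\Theta=\Delta\Theta~,\qquad
  \Theta(x_1,x_3,0)=U\tanh(x_1)\cos(2\pi x_3)~.
\]
Then $u=(V,\Theta,0)$ solves \eqref{NS}, \eqref{pdef}, with $\nabla p=0$. We
have $\av{u_0}=0$ and $\av{|u_0|^2}\le U^2$. The first claim holds because
$\hu_1=V$.

The stress is $\sigma=(\av{V\Theta},0)$. By the maximum principle
$|\Theta|\le U$, so that $|\sigma|\le U^2e^{-4\pi^2t}$. As
$x_1\to\pm\infty$, the translates of $\Theta$ converge to the solution with
data $\pm U\cos(2\pi x_3)$, which is $\pm V$. Thus
$\av{V\Theta}(x_1,s)\to\pm\frac12U^2e^{-8\pi^2s}$. For fixed $s$, the value
of $\sqrt t\,\partial_1S(t-s)\av{V\Theta}(s)$ at $x_1=0$ therefore tends to
$U^2e^{-8\pi^2s}/\sqrt{4\pi}$ as $t\to\infty$. We apply dominated convergence
to the part $s\le t/2$ of \eqref{duhamel}, the rest being exponentially
small, and we find
\[
  \lim_{t\to\infty}\sqrt t\,\av{\Theta}(0,t)\,=\,
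  -\frac{U^2}{\sqrt{4\pi}}\int_0^\infty e^{-8\pi^2s}\dd s
  \,=\,-\frac{U^2}{16\pi^{5/2}}~.
\]
Since $\av{e^{t\Delta}u_0}=0$, the second claim follows.
\end{proof}

\section{Flows in a long finite cylinder}\label{sec7}

This section contains the proof of Theorem~\ref{thm3}. We extend $u$ by zero
outside $\O_\Lambda$, gradients being always taken inside $\O_\Lambda$. The
letter $I$ denotes a subinterval of $(0,T)$ of length at most one.

\medskip\noindent{\it Step 1: the pressure.} The average of the first
component of \eqref{NS} shows that $\av{p}+\av{u_1^2}$ depends only on $t$.
We subtract this function from $p$, which does not change $\widehat p$. Given
$c\in\{0\}\times\R^2$ with $|c|\le CN$, let $v_c=u-c$ in $\O_\Lambda$ and
$v_c=0$ elsewhere. Then
\begin{equation}\label{ploc}
  p\,=\,-\av{u_1^2}+\PP(v_c\otimes v_c)+q_c\qquad\hbox{in }\O_\Lambda~,
\end{equation}
where $q_c$ is harmonic in $x$ and $\av{q_c}=0$. By interpolation
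$\|v_c\|_{L^3(Q_a\times I)}\le CM$. So Lemma~\ref{l:pressure} gives
$\|q_c\|_{L^{3/2}(Q_a\times I)}\le CM^2$ if $Q_a\subset\O_\Lambda$. The
function $f=\av{q_c^2}$ satisfies
$\partial_1^2f=2\av{|\nabla q_c|^2}\ge8\pi^2f$. Using the maximum principle
on $|x_1|\le\Lambda-1$ and interior estimates for harmonic functions, we
deduce that
\begin{equation}\label{qbound}
  \|q_c\|_{L^{3/2}(I,L^\infty(Q_a))}\,\le\,CM^2e^{-(\Lambda-|a|)}~,\qquad
  |a|\le\Lambda-3~.
\end{equation}

\medskip\noindent{\it Step 2: the relative energy.} Let $\epsilon\in(0,1)$ be
a small absolute constant, to be fixed below. We set $R=N/\epsilon$, we take
the constant rate $\gamma=R^{-2}$, and we define $h$ on $\R$ by \eqref{h1}.
From \eqref{hul} and \eqref{heat} we obtain
\[
  \|h\|_\ul\le N~,\qquad\|h\|_{L^\infty}\le CN~,\qquad
  \|\partial_1h\|_{L^\infty}\le CN(\gamma^{1/2}+\gamma^{3/4})\le C\epsilon~.
\]
Hence \eqref{cond} holds with $\kappa=\mu=1$ if $\epsilon$ is small. The
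proof of Lemma~\ref{l:balance} is local, so \eqref{balance} is valid in
$(-\Lambda,\Lambda)\times(0,T)$. By \eqref{ploc} with $c=0$, we have
$J=J_0+\av{q_0u_1}$, where $J_0$ is computed with the pressure \eqref{pdef}.
As $\Lambda$ is an integer, the proof of Lemma~\ref{l:flux} applies to $J_0$,
with integrals restricted to $|x_1|<\Lambda$.

Let $\chi(x_1)\in[0,1]$ be equal to $1$ for $|x_1|\le\Lambda-4$ and to $0$
for $|x_1|\ge\Lambda-3$, with $|\chi'|+|\chi''|\le C$. For $|a|\le\Lambda-5$
we define $E_a$ and $D_a$ as before, but with the weight $\chi\rho_a$. The
computation that led to \eqref{ode} now gives
\begin{equation}\label{odeloc}
  E_a'+\gamma E_a+D_a\,\le\,g_a~,
\end{equation}
where $g_a(t)\ge0$ collects three kinds of additional terms. These are the
terms containing $\chi'$ or $\chi''$, the integral of
$(1-\chi)\rho_a|\nabla\hu|^2$ over $\O_\Lambda$ which comes from
Lemma~\ref{l:flux}, and the integral of $\chi\rho_a'q_0u_1$. Let
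$\delta=e^{-(\Lambda-|a|)/R}$. The terms of the first two kinds are supported
in $\Lambda-4\le|x_1|\le\Lambda$, where $\rho_a\le C\delta$. For the last one
we use \eqref{qbound} and the inequality
$\rho_a(x_1)e^{-(\Lambda-|x_1|)}\le C\delta\,e^{-(\Lambda-|x_1|)/2}$, which
holds because $R\ge2$. In this way we find
\[
  \int_Ig_a(t)\dd t\,\le\,CM^3\delta~.
\]
Since $E_a\le CN^2R$ almost everywhere, \eqref{odeloc} implies
\[
  E_a(t)\,\le\,CN^2R\,e^{-t/R^2}+CR^2M^3e^{-(\Lambda-|a|)/R}
\]
for almost every $t$. Integrating \eqref{odeloc}, we get the same bound for
$\int_ID_a\dd s$ when $t=\inf I$. Recall that $R=N/\epsilon$ and
$2\le N\le M$. It follows that there is a constant $A$, depending only on
$\epsilon$, such that
\begin{equation}\label{wloc}
  \|w\|_{L^\infty(I,L^2(Q_a))}+\|\nabla w\|_{L^2(Q_a\times I)}
  \,\le\,\epsilon M^{-3}
\end{equation}
whenever $\Lambda-|a|\ge\ell:=AN\log M$ and $\inf I\ge AN^2\log M$.

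\medskip\noindent{\it Step 3: regularity.} Assume that
$\Lambda-|b|\ge2\ell$ and $AN^2\log M+1\le t_0<T$. Let $I=(t_0-1,t_0)$ and
$c=(0,h(b,t_0))$. The right-hand side of \eqref{hosc} is bounded by
$C\epsilon+C\gamma N\le C\epsilon$. Together with \eqref{wloc}, this shows
that \eqref{L3} holds for $|n|\le\ell$. For the other values of $n$ we use
$\|v_c\|_{L^3(Q_{b+n}\times I)}\le CM$. Then \eqref{ploc}, \eqref{qbound} and
Lemma~\ref{l:pressure} give
\[
  \|p\|_{L^{3/2}((Q_{b-1}\cup Q_b)\times I)}\,\le\,C\epsilon^2+CM^2e^{-\ell}
  \,\le\,C\epsilon^2~,
\]
after increasing $A$ if necessary. We fix $\epsilon$ so small that
Lemma~\ref{l:ckn} applies. This gives the continuity of the space
derivatives and the bounds $|\nabla^{k+1}u|\le C_k$. The estimate
$|\nabla^k\hu|\le C_k/M$ then follows, in a slightly smaller region, from
\eqref{wloc} and from \eqref{GN} with $\theta=1/2$. The proof of
Theorem~\ref{thm3} is complete. \QED

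\section{Appendix}\label{sec8}

\subsection{Proof of Lemma~\ref{l:pressure}}

By Parseval's identity,
\[
  \|\KK(x_1,\cdot)\|_{L^1(\T^2)}\,\le\,\Bigl(\sum_{k\ne0}
  \frac{e^{-4\pi|k||x_1|}}{16\pi^2|k|^2}\Bigr)^{1/2}
  \,\le\,C\bigl(1+|x_1|^{-1/2}\bigr)e^{-3|x_1|}~.
\]
Young's inequality thus gives the desired bound with $\KK*F$ in place of
$\PP(F)$. Since $-\Delta(\KK*F)=\widehat F$, the interior $W^{2,3/2}$
estimate for the Laplacian on $(a-1,a+2)\times\T^2$ gives the same bound for
the second derivatives of $\KK*F$ on $Q_a$. \QED

\subsection{Proof of Proposition~\ref{p:exist}}

By Galilean invariance we may assume that the first component $u_{0,1}$ of
$u_0$ has zero average over $\T^2$. Let $U=\max(1,\|u_0\|_\ul)$. Take smooth
functions $\chi_n(x_1)\in[0,1]$, equal to $1$ on $[-n,n]$ and supported in
$[-n-1,n+1]$, with $|\chi_n'|\le2$. The vector field
\[
  \chi_nu_0-\chi_n'\,\bigl(0,\nabla_\perp\Delta_\perp^{-1}u_{0,1}\bigr)
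\]
is divergence free and has zero flux. Let $u_0^n$ be its extension with
period $2n+4$ in $x_1$. Then $\|u_0^n\|_\ul\le CU$, and $u_0^n=u_0$ for
$|x_1|<n$.

On the corresponding three-dimensional torus, Leray's regularization produces
a global weak solution $u^n$ with data $u_0^n$ which satisfies \eqref{LEI},
see \cite{CKN,LR}. Its pressure differs from \eqref{pdef} by a periodic
harmonic function, that is, by a function of time. So $u^n$ is a suitable
solution in $\O$. By Proposition~\ref{p:bound} and Lemma~\ref{l:key},
\[
  \sup_{t\ge0}\|u^n(t)\|_\ul\le CU^2~,\qquad
  \sup_{a\in\R}\int_0^T\!\!\int_{Q_a}|\nabla u^n|^2\dd x\dd t\,\le\,C(U^4+T)~,
\]
uniformly in $n$. Hence $u^n$ is bounded in $L^{10/3}(Q_a\times(0,T))$,
uniformly in $a$. Lemma~\ref{l:pressure} bounds the pressures, and the
equation then bounds $\partial_tu^n$ in $L^{3/2}$ in time with values in a
local Sobolev space of negative order.

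By the Aubin-Lions lemma, a subsequence converges to a limit $u$ in
$L^3_\loc(\O\times[0,\infty))$, and also weakly in $L^2_\loc(\O)$, locally
uniformly in time. By Lemma~\ref{l:pressure} and dominated convergence, the
pressures converge in $L^{3/2}_\loc$ to the function \eqref{pdef}. We can
thus pass to the limit in \eqref{NS}, and in \eqref{LEI} using the lower
semicontinuity of its left-hand side. The limit $u$ is a suitable solution
with data $u_0$. \QED

\end{document}
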